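\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
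\newcommand{\Si}{\Sigma}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[An obstruction to smooth periodic vortex motion]{An obstruction to smooth periodic vortex motion on generic Riemannian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the incompressible Euler equations on a closed oriented surface whose smooth metric is generic in its conformal class. We prove that, for every solution with vorticity uniformly bounded in $C^{10}$, a regular vorticity contour that undergoes persistent shear must come to rest. In particular, the period map of a smooth time-periodic solution has no twist near any moving contour. It follows that a concentrated, nearly circular vortex cannot keep travelling unless the derivatives of its vorticity become unbounded. On such a surface, therefore, no non-constant periodic orbit of point vortices is a limit of smooth periodic Euler flows with cores of this kind. This applies to the periodic dipoles near closed geodesics found by Bartsch and Pistoia. The proof compares two estimates for a Melnikov integral associated with a high-frequency ripple in the metric.
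\end{abstract}

\keywords{Euler equations, point vortices, desingularization, periodic solutions, generic metrics, Melnikov integral}
\subjclass[2020]{Primary 35Q31; Secondary 76B47, 35B10, 37J30}

\maketitle

\section{Introduction}\label{sec:intro}

Point vortices are meant to describe an ideal fluid whose vorticity is concentrated in small cores. On bounded time intervals this description was justified by Marchioro and Pulvirenti \cite{MP}. D\'avila, del Pino, Musso and Wei \cite{DPMW} refined it by constructing smooth solutions whose cores are, after rescaling, close to a fixed circular flow. These results leave open whether the periodic motions of point vortices correspond to periodic motions of the fluid. We show that, for smooth and nearly circular cores on a generic surface, they never do.

Let $\Si$ be a closed connected oriented surface with a smooth metric $g$ and area form $dA$. The Euler equations read
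\begin{equation}\label{eq:Euler}
 \pa_tu+\nabla_uu=-\nabla P,\qquad \dv u=0 .
\end{equation}
The vorticity $\om$, defined by $du^\flat=\om\,dA$, satisfies
\begin{equation}\label{eq:vort}
 \pa_t\om+u\cdot\nabla\om=0 .
\end{equation}

The point vortex system has many periodic orbits that owe nothing to symmetry; see for instance \cite{BD,BG}. Recently Bartsch and Pistoia \cite{BP} found a family of periodic vortex dipoles near each nondegenerate closed geodesic of $(\Si,g)$. In \cite[Remark~2.2\,g)]{BP} they ask whether these can be regularized to periodic solutions of \eqref{eq:Euler}. They also point out that it is open whether solutions as in \cite{DPMW} can be made periodic when the limiting orbit is periodic.

Positive answers are known for vortex patches. Hassainia, Hmidi and Masmoudi \cite{HHM} desingularized the leapfrogging motion, and Hassainia, Hmidi and Roulley \cite{HHR} the periodic motion of one vortex in a bounded domain. Related constructions appear in \cite{FHM,GHH}. Smooth periodic solutions have been obtained by exploiting continuous symmetries \cite{CCG,CF,EPT}. In the opposite direction, derivatives of the vorticity are known to grow for generic initial data in several settings; see Drivas, Elgindi and Jeong \cite{DEJ} and Alazard and Said \cite{AS}. Such results allow an exceptional set of data, so they do not exclude periodic solutions.

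Our main result, Theorem~\ref{thm:main}, is generic in the metric but has no exceptional initial data. It concerns all solutions whose vorticity stays bounded in $C^{10}$, with no assumption of smallness or recurrence. It states that a vorticity contour cannot both be sheared and keep moving. Theorem~\ref{thm:periodic} draws the consequence for arbitrary periodic flows. Theorem~\ref{thm:vortex} treats concentrated vortices. It answers the question of \cite{BP} in the negative for smooth Euler flows with nearly circular cores on generic surfaces, and it does so for all non-constant periodic point vortex orbits at once.

The underlying mechanism goes back to Poincar\'e. The period map of a periodic flow preserves the vorticity, so it is integrable where $\nabla\om\neq0$. If it twists, it has resonant invariant circles, and a perturbation ought to destroy them. Grad \cite{Grad} raised the same objection against smooth magnetohydrostatic equilibria. Enciso and Peralta-Salas \cite{EP} turned it into an obstruction for generic prescribed field topologies, while \cite{GLT} shows that equilibria without continuous symmetry do exist. The difficulty in our problem is that the velocity cannot be perturbed at will. It is an unknown, and there is no reason for it to depend continuously on the metric. Moreover, it need not be periodic, so there may be no closed particle orbits to work with.

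We state the results and outline the argument in Section~\ref{sec:results}. Section~\ref{sec:prelim} introduces coordinates adapted to the contours. In Sections~\ref{sec:upper} and~\ref{sec:lower} we estimate a Melnikov integral from above and from below. The theorems are deduced in Section~\ref{sec:proof}.

\section{Statement of results}\label{sec:results}

Let $I=[0,\infty)$ or $I=\R$. We call a solution of \eqref{eq:Euler} on $I$ \emph{uniformly regular} if
\[
 \sup_{t\in I}\|\om(t)\|_{C^{10}(\Si)}<\infty .
\]
Let $\Phi_t$ be the particle flow of $u$, with $\Phi_0=\mathrm{id}$. A \emph{contour} is a connected component $\Ga$ of a level set of $\om(0)$ that contains no critical point. We write $\Ga_t=\Phi_t(\Ga)$ and say that $\Ga$ \emph{moves} if $\Ga_t\ne\Ga$ for some $t$. We say that $\Ga$ is \emph{sheared} if
\begin{equation}\label{eq:sheared}
 \inf_{t\in I}\ \min_{x\in\Ga_t}\big|D(\Phi_{t+\tau}\circ\Phi_t^{-1})(x)\big|\longrightarrow\infty\qquad\text{as }\tau\to\infty .
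\end{equation}
For a periodic flow this is the usual twist condition: the rotation number has non-zero derivative across $\Ga$. A set of metrics is called \emph{generic} if, in the $C^\infty$ topology, it is residual in the space of all metrics and meets every conformal class in a residual subset of that class.

\begin{Thm}\label{thm:main}
There is a generic set $\cG$ of smooth metrics on $\Si$ with the following property. Let $g\in\cG$, let $u$ be a uniformly regular solution of \eqref{eq:Euler} on $I$, and let $\Ga$ be a sheared contour.
\begin{itemize}
\item[(i)] If $I=[0,\infty)$, the normal velocity of $\Ga_t$ tends to zero uniformly as $t\to\infty$.
\item[(ii)] If $I=\R$, then $\Ga$ does not move, and $u$ is independent of time in a neighborhood of $\Ga$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{thm:periodic}
Let $g\in\cG$ and let $u$ be a uniformly regular $T$-periodic solution that is not steady. Then $u$ has a moving contour. Near every moving contour, some iterate of $\Phi_T$ is differentiably conjugate to a rigid rotation of an annulus.
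\end{Thm}

Next consider a family $u^\si$ of solutions on $[0,\infty)$, indexed by a core size $\si\to0$, together with $C^1$ curves $q^\si:[0,\infty)\to\Si$. Identify $T_{q^\si(t)}\Si$ with $\R^2$ by an oriented orthonormal frame that is parallel along $q^\si$. The \emph{rescaled velocity} $\wt u^\si(t)$ is $\si^2$ times the pull-back of $u^\si(t)$ under $z\mapsto\exp_{q^\si(t)}(\si z)$. We assume that one part of one core is nearly circular, and that this core keeps travelling:
\begin{itemize}
\item[(V1)] There are an annulus $\cA=\{\varrho_1\le|z|\le\varrho_2\}$, $0<\varrho_1<\varrho_2$, and a circular flow $\wt u^0(z)=f(|z|)z^\perp$ of class $C^2$ with non-constant vorticity on $\cA$, such that
\[
 \sup_{t\ge0}\|\wt u^\si(t)-\wt u^0\|_{C^1(\cA)}\to0\qquad\text{as }\si\to0 .
\]
\item[(V2)] We have $\si\sup_t|\dot q^\si(t)|\to0$, and there is $d_0>0$ such that, for all $\si$,
\[
 \limsup_{t\to\infty}\ \diam q^\si([t,t+1])\ge d_0 .
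\]
\end{itemize}

\begin{Thm}\label{thm:vortex}
Let $g\in\cG$ and assume {\rm(V1)} and {\rm(V2)}. Then for every sufficiently small $\si$,
\[
 \sup_{t\ge0}\|\om^\si(t)\|_{C^{10}(\Si)}=\infty .
\]
In particular, $u^\si$ is not a smooth periodic or quasi-periodic solution.
\end{Thm}

\begin{Rem}${}$

a) Condition (V2) holds if the $q^\si$ are periodic and converge in $C^1$, together with their periods, to a non-constant periodic curve. The law of motion of the vortices, their number and their strengths play no role. For a residual set of metrics all closed geodesics are nondegenerate \cite{Anosov}. Hence, for a residual set of metrics, the periodic dipoles of \cite{BP} exist along every closed geodesic, and none of them has a smooth periodic regularization satisfying (V1).

b) Condition (V1) involves no derivative of the vorticity. It allows profiles that have been flattened near resonances, for example. In \cite[Theorem~1]{DPMW} the rescaled velocity and vorticity differ from those of a circular flow by $O(\si^\ga)$, locally uniformly, for some $\ga>0$. If such bounds hold for all time, and $\|\om^\si\|_{C^1}$ is bounded by any power of $1/\si$, then (V1) follows from interpolation and Schauder estimates.

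c) Some restriction on the metric is necessary. On a flat torus, a compactly supported smooth circular flow carried along by a constant velocity gives periodic solutions satisfying (V1) and (V2).

d) The theorems do not decide the question for a prescribed metric, such as that of a planar domain. They do not concern vortex patches or the Gross--Pitaevskii equation. We do not exclude the periodic flows without twist left over by Theorem~\ref{thm:periodic}, unless (V1) and (V2) hold. The exponent $10$ is not expected to be optimal.
\end{Rem}

\noindent\textit{Strategy of the proof of Theorem~\ref{thm:main}.}
We multiply a metric by $1+\la^{-s}\zeta\cos(\la\vp)$, where $\zeta,\vp$ are smooth functions, $s$ is large and $\la\to\infty$. The stream function is two derivatives smoother than this ripple, whereas the area form is not. A contour that moves across the ripple therefore becomes corrugated. The shear carries the corrugation to ever finer scales, both in the future and in the past. If the vorticity is to remain uniformly regular, the total corrugation must essentially vanish. This gives the bound $O(\la^{-3/4})$ for a Melnikov integral.

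The effect of the ripple is only of order $\la^{-s}$, far smaller than the errors permitted by a $C^{10}$ bound. So we first show that the shear forces much higher regularity along the contours. This uses smoothing and a quadratic error estimate, in the spirit of the regularity theory of KAM tori \cite{SZ}.

By stationary phase, one passage of the particles through the ripple contributes a term of exact order $\la^{-1/2}$ to the same integral. For a suitable ripple, different passages can cancel only if particles retrace their paths backwards. We show that this forces the metric to be real analytic along an analytic arc, which generically it is not. The two estimates are incompatible, and Baire's theorem concludes the proof.

\section{Preliminaries}\label{sec:prelim}

We fix an embedding $\Si\subset\R^d$ and use it to measure functions and vector fields. Let $\T=\R/2\pi\mathbb Z$ and $\cC_r=\T\times(-r,r)$, with coordinates $(\theta,y)$. We write $|f|_j$ for the $W^{j,\infty}$ norm of $f$ in all its variables, time included, and
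\[
 \|f\|_{j,r}=\sup_t\|f(t)\|_{H^j(\cC_r)} .
\]
The Fourier coefficients of $f$ in $\theta$ are denoted by $f_m$, and $\Pi_M$ is the projection onto the modes $|m|>M$.

\begin{Lem}\label{lem:chart}
Let $u$ be uniformly regular on $I$ and let $\Ga$ be a contour on which $\om(0)=c$. Then there are $r>0$ and maps
\[
 Y:I\times\cC_r\to\Si,\qquad \Om:I\times(-r,r)\to\R,\qquad \mu:(-r,r)\to(0,\infty)
\]
such that $Y(t,\cdot)$ is an embedding, $Y(t,\T,0)=\Ga_t$,
\begin{equation}\label{eq:chart}
 \om(t,Y)=c+y,\qquad Y(t,\cdot)^*dA=\mu(y)\,d\theta\wedge dy,\qquad \pa_tY+\Om\,\pa_\theta Y=u(t,Y),
\end{equation}
and, for some $\La$,
\begin{equation}\label{eq:bounds}
 |u|_{10},\ |\om|_{10},\ |Y|_8,\ |\Om|_8,\ |\mu|_8,\ |1/\mu|_0\le\La .
\end{equation}
\end{Lem}

\begin{proof}
Conservation of energy and Schauder estimates bound $u(t)$ in $C^{10,1/2}$. By \eqref{eq:Euler} and induction, $\pa_t^ju$ is bounded in $C^{10-j,1/2}$ for $j\le10$. Thus $|u|_{10}<\infty$, and $|\om|_{10}<\infty$ by \eqref{eq:vort}.

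Define $Z_t$ by $\iota_{Z_t}dA=d\om(t)$. A collar of $\Ga$ is foliated by contours $\Ga^y$ on which $\om(0)=c+y$. They are closed orbits of $Z_0$; let $2\pi\mu(y)$ be their periods. Since $\Phi_t$ preserves area and vorticity, it maps $Z_0$ to $Z_t$. Hence $\Ga_t$ is an orbit of $Z_t$ with period $2\pi\mu(0)$.

The length of $\Ga_t$ is bounded below. Indeed, a very short simple closed curve bounds a disc of very small area, whereas the areas of the components of $\Si\setminus\Ga_t$ are conserved. Thus $\max_{\Ga_t}|Z_t|$ is bounded below. As $\nabla Z_t$ is bounded, Gronwall's inequality over one period shows that $\min_{\Ga_t}|Z_t|$ is bounded below too. So $|\nabla\om(t)|$ is bounded below on a neighborhood of $\Ga_t$ of uniform width.

Fix $x_0\in\Ga$ and let $y\mapsto\nu_t(y)$ be the integral curve of $\nabla\om(t)/|\nabla\om(t)|^2$ with $\nu_t(0)=\Phi_t(x_0)$. It exists for $|y|<r$, with $r$ independent of $t$, and $\nu_t(y)\in\Phi_t(\Ga^y)$ by continuity. Let $Y(t,\theta,y)$ be the image of $\nu_t(y)$ under the flow of $Z_t$ at time $\mu(y)\theta$. Then $|Y|_9<\infty$, and the first two identities in \eqref{eq:chart} hold. Since $\Phi_t$ conjugates the flows of $Z_0$ and $Z_t$, we have
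\[
 \Phi_t(Y(0,a,y))=Y(t,a+F(t,y),y)
\]
for a function $F$ with $F(0,y)=0$. Differentiating in $t$ gives the third identity, with $\Om=\pa_tF$. That identity bounds $|\Om|_8$, because $|\pa_\theta Y|$ is bounded below.
\end{proof}

Whenever \eqref{eq:chart} holds we put
\begin{equation}\label{eq:X}
 F(t,y)=\int_0^t\Om(t',y)\dd t',\qquad X(t,\al)=Y(t,a+F(t,y),y),\quad \al=(a,y)\in\cC_r .
\end{equation}
The curves $t\mapsto X(t,\al)$ are particle trajectories, and $X(t,\cdot)^*dA=\mu(y)\,da\wedge dy$. By Lemma~\ref{lem:chart}, condition \eqref{eq:sheared} is equivalent to
\begin{equation}\label{eq:sheared2}
 \inf_{t\in I}|\pa_yF(t+\tau,0)-\pa_yF(t,0)|\longrightarrow\infty\qquad\text{as }\tau\to\infty .
\end{equation}
In that case choose $\tau_1$ for which the infimum is at least $2$. After decreasing $r$, the function $\pa_yF(t+\tau_1,y)-\pa_yF(t,y)$ has a fixed sign and modulus at least $1$. Adding over consecutive intervals and increasing $\La$, we obtain, with a fixed sign,
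\begin{equation}\label{eq:twist}
 \pm\int_t^{t+\tau}\pa_y\Om(t',y)\dd t'\ge\frac\tau\La\qquad\text{for }t\in I,\ \tau\ge\La,\ |y|<r .
\end{equation}

\begin{Def}
A \emph{sheared annulus of type $(r,\La)$} for the metric $g$ consists of a solution $u$ of \eqref{eq:Euler} on $I=\R$, a number $c$, and maps $Y,\Om,\mu$ satisfying \eqref{eq:chart}, \eqref{eq:bounds} and \eqref{eq:twist}. The local diffeomorphisms $Y(t,\cdot)$ need not be injective.
\end{Def}

The following estimate expresses phase mixing. Its proof uses the splitting into incoming and outgoing waves familiar from scattering theory.

\begin{Lem}\label{lem:transport}
Let $\Om$ belong to a sheared annulus of type $(r,\La)$, let $D=\pa_t+\Om\,\pa_\theta$, and let $0<r''<r'\le r$. If $|w|_3<\infty$ on $\R\times\cC_{r'}$, then
\[
 \|\Pi_Mw\|_{0,r''}\le C\,\|\pa_\theta^{-2}\Pi_MDw\|_{2,r'}\qquad\text{for all }M\ge1,
\]
where $C$ depends only on $\La,r',r''$.
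\end{Lem}

\begin{proof}
Let $f=Dw$, and let $\vartheta\in C_c^\infty(-r',r')$ equal $1$ on $(-r'',r'')$. Fix $t$ and $m\ne0$, and put $G_\tau(y)=F(t+\tau,y)-F(t,y)$. For every $\tau_*\in\R$,
\begin{equation}\label{eq:Duhamel}
 \vartheta w_m(t)=e^{imG_{\tau_*}}\vartheta w_m(t+\tau_*)-\int_0^{\tau_*}e^{imG_\tau}\vartheta f_m(t+\tau)\dd\tau .
\end{equation}
For $|\tau|\ge\La$, let $H_\tau$ be the half-line of those $\eta\in\R$ whose sign is opposite to that of $mG_\tau'$. By \eqref{eq:twist}, $\tau\ge\La$ gives one half-line and $\tau\le-\La$ gives the other. We claim that
\begin{equation}\label{eq:outgoing}
 \Big\|\int e^{i(mG_\tau-\eta y)}\vartheta h\dd y\Big\|_{L^2(H_\tau,\mathrm d\eta)}\le C(m\tau)^{-2}\|h\|_{H^2(-r',r')} .
\end{equation}
For $\eta\in H_\tau$ the first derivative of the phase has modulus at least $|m\tau|/\La$, and its derivatives of orders two to five are $O(|m\tau|)$. Two integrations by parts turn the integral into
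\[
 \sum_{j=0}^2\int e^{-i\eta y}a_j(y,\eta)\,e^{imG_\tau}h^{(j)}\dd y ,
\]
where $a_j(\cdot,\eta)$ is supported in $\supp\vartheta$ and has $C^2$ norm at most $C(m\tau)^{-2}$. Write $a_j(y,\eta)=\int\hat a_j(\xi,\eta)e^{i\xi y}\dd\xi$, so that $|\hat a_j|\le C(m\tau)^{-2}(1+\xi^2)^{-1}$. Plancherel's theorem, applied for each $\xi$, proves \eqref{eq:outgoing}.

Now take the Fourier transform of \eqref{eq:Duhamel} in $y$. Let $\tau_*\to+\infty$ on one half-line and $\tau_*\to-\infty$ on the other. The boundary term tends to zero by \eqref{eq:outgoing}. Using the trivial estimate for $|\tau|\le\La$, we get
\[
 \|\vartheta w_m(t)\|_{L^2}\le C\int_\R\big(\|f_m(t+\tau)\|_{L^2}+m^{-2}\|f_m(t+\tau)\|_{H^2}\big)\frac{\mathrm d\tau}{1+\tau^2}.
\]
Minkowski's inequality in $\ell^2(\{|m|>M\})$ finishes the proof.
\end{proof}

\section{An upper bound for the Melnikov integral}\label{sec:upper}

Given $\zeta,\vp\in C^\infty(\Si)$, we define the ripple
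\[
 k_\la=\zeta\cos(\la\vp).
\]
A \emph{test pair of type $(r,\La)$} consists of real functions $\chi,S$ of $\al=(a,y)\in\cC_r$ with
\[
 |\chi|_4,\ |S|_4\le\La,\qquad \supp\chi\subset\cC_{r/2},\qquad |\pa_aS|\ge1/\La\quad\text{on }\supp\chi .
\]
With a sheared annulus and a test pair we associate the Melnikov integral
\begin{equation}\label{eq:Melnikov}
 \cM(\la)=\int_{-\la}^{\la}\int_{\cC_r}k_\la(X(t,\al))\,(\pa_t\om)(t,X(t,\al))\,\chi(\al)e^{-i\la S(\al)}\dd\al\dd t .
\end{equation}

\begin{Prop}\label{prop:upper}
Fix $r,\La,\zeta,\vp$ and an integer $s\ge8$. For $\la$ in a sequence tending to infinity, let
\begin{equation}\label{eq:rippled}
 g_\la=(1+\de k_\la)\,g'_\la,\qquad \de=\la^{-s},
\end{equation}
where $g'_\la$ converges in $C^\infty$ to a metric. For each $\la$ choose a sheared annulus for $g_\la$ and a test pair, both of type $(r,\La)$. Then $\cM(\la)=O(\la^{-3/4})$.
\end{Prop}

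The proof occupies this section, and we suppress the dependence of the annulus on $\la$. The symbol $\lesssim$ denotes an inequality that holds for large $\la$, up to a constant independent of $\la$. \emph{All estimates are assumed, or asserted, on $\R\times\cC_{r'}$ for every fixed $r'<r$}, with constants depending on $r'$. Accordingly we write $\|\cdot\|_j$ for $\|\cdot\|_{j,r'}$.

A \emph{scale} is a quantity $\la^\ga$ with a fixed exponent $\frac{19}{20}\le\ga<1$. For scales $K<M$ we shall repeatedly use the implication
\begin{equation}\label{eq:gap}
 \|\pa_\theta^jf\|_i\lesssim K^{j+1}\ \text{ for every }j\quad\Longrightarrow\quad\|\Pi_Mf\|_i=O(\la^{-\infty}).
\end{equation}

\subsection{Exact equations in smoothed coordinates}
Let $Q_N$ be the Fourier multiplier in $\theta$ with symbol $\vartheta_0(m/N)$, where $\vartheta_0\in C_c^\infty(-2,2)$ is even and equals $1$ on $[-1,1]$. These operators are uniformly bounded on $L^\infty$. Suppose that, for some scale $N$,
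\begin{equation}\label{eq:H}
 |Y-Q_NY|_0\lesssim\eps,\qquad\text{where }\ \de^{3/4}\le\eps\le\la^{-1}.
\end{equation}
By \eqref{eq:bounds} this holds with $\eps=\la^{-1}$. Our first aim is to reach $\eps=\de^{3/4}$.

Let $Y_N$ be the composition of $Q_NY$ with the nearest-point projection from $\R^d$ onto $\Si$. The maps $Y(t,\cdot)$ have local inverses with uniform bounds. Hence there is a unique small $W=(v,w)$ with
\[
 Y_N(t,\theta,y)=Y(t,\theta+v,y+w).
\]
Both $Y_N$ and $W$ are bounded in $W^{8,\infty}$, so interpolation gives
\begin{equation}\label{eq:interp}
 |Y_N-Y|_j+|W|_j\lesssim\eps^{1-j/8},\qquad 0\le j\le8 .
\end{equation}
Note that $\om(t,Y_N)=c+y+w$. With $dY_N$ denoting the differential in $(\theta,y)$, put
\[
 U=(dY_N)^{-1}u(t,Y_N),\qquad B=(dY_N)^{-1}\pa_tY_N,\qquad \wt k=k_\la\circ Y_N .
\]
Let $G$ be the matrix of $Y_N^*g_\la'$, and set $J=\sqrt{\det G}$ and $A=JG^{-1}$. The matrix $A$ is uniformly positive definite. Each of
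\[
 Y_N,\quad dY_N,\quad B,\quad J,\quad 1/J,\quad A
\]
is a smooth function of $Q_NY$ and its first derivatives, uniformly in $\la$. Therefore each of these quantities $f$ satisfies
\begin{equation}\label{eq:slow}
 |\pa_\theta^jf|_3\lesssim N^j\qquad\text{for every }j\ge0 .
\end{equation}

The closed form $Y_N^*(\iota_u\,dA)$ equals $d\psi$ for a stream function $\psi$. This function may be multivalued in $\theta$, but its gradient is single-valued and bounded. Since $Y_N^*dA=(1+\de\wt k)J\,d\theta\wedge dy$ and $A$ depends only on the conformal class,
\begin{equation}\label{eq:psi}
 \pa_\theta\psi=-(1+\de\wt k)JU^y,\qquad -\dv(A\nabla\psi)=(1+\de\wt k)J\,(c+y+w).
\end{equation}
Here $U^y$ is the $y$-component of $U$, and $\dv$ and $\nabla$ are Euclidean. Equation \eqref{eq:vort} becomes
\[
 \big(\pa_t+(U-B)\cdot\nabla\big)(y+w)=0 .
\]
With $D=\pa_t+\Om\,\pa_\theta$ and the first identity in \eqref{eq:psi}, this reads
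\begin{equation}\label{eq:w}
 Dw=\de\,\wt kU^y+J^{-1}\pa_\theta\psi+B^y+q,\qquad q=-(U-B-\Om\,\pa_\theta)\cdot\nabla w .
\end{equation}
By \eqref{eq:chart},
\[
 U-B-\Om\,\pa_\theta=(dY_N)^{-1}\big[u(t,Y_N)-u(t,Y)-D(Y_N-Y)\big].
\]
For $j\le2$ the $|\cdot|_j$ norm of this vector field is $\lesssim\eps^{1-(j+1)/8}$, and so is that of $\nabla w$. Consequently
\begin{equation}\label{eq:q}
 |q|_2\lesssim\eps^{3/2}.
\end{equation}
Finally, $|\wt kU^y|_2\lesssim\la^2$. Hence for every scale $M$,
\begin{equation}\label{eq:force}
 \|\pa_\theta^{-2}\Pi_M(\wt kU^y)\|_2\lesssim\la^2M^{-2}\le\la^{1/10}.
\end{equation}

\subsection{Bounds for the high tangential frequencies}

\begin{Lem}\label{lem:elliptic}
Assume \eqref{eq:H}. Let $N<K<M$ be scales, and suppose that $\|\Pi_Kw\|_0\lesssim E$ with $E\ge\de$. Then
\[
 \Pi_MDw=\de\,\Pi_M(\wt kU^y)+\cR,\qquad \|\pa_\theta^{-2}\cR\|_2\lesssim M^{-1}E+\eps^{3/2}.
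\]
\end{Lem}

\begin{proof}
In \eqref{eq:w}, the term $B^y$ is handled by \eqref{eq:slow} and \eqref{eq:gap}, and $q$ by \eqref{eq:q}. It remains to treat $J^{-1}\pa_\theta\psi$. Fix $t$ and a cylinder $\cC_{r'}$. Write $\psi=\psi_1+\psi_2$, where
\[
 -\dv(A\nabla\psi_2)=J\,\Pi_Kw+\de\wt kJ(c+y+w)\quad\text{in }\cC_{r'},\qquad\psi_2=0\quad\text{on }\pa\cC_{r'} .
\]
As $A$ is uniformly Lipschitz, $\|\psi_2\|_{H^2}\lesssim E$. From the identity
\[
 J^{-1}\pa_\theta\psi_2=\pa_\theta(J^{-1}\psi_2)-\psi_2\,\pa_\theta J^{-1}
\]
and $|J^{-1}|_3\lesssim1$, we get $\|\pa_\theta^{-2}\Pi_M(J^{-1}\pa_\theta\psi_2)\|_{H^2}\lesssim M^{-1}E$.

The other part satisfies $\|\nabla\psi_1\|_{L^2}\lesssim1$ and $-\dv(A\nabla\psi_1)=f_1$, where
\[
 f_1=J\big(c+y+(1-\Pi_K)w\big),\qquad \|\pa_\theta^jf_1\|_{L^2}\lesssim K^j\quad\text{for every }j .
\]
Differentiating in $\theta$ gives
\[
 -\dv(A\nabla\pa_\theta^j\psi_1)=\pa_\theta^jf_1+\sum_{i=1}^j\binom ji\dv\big(\pa_\theta^iA\,\nabla\pa_\theta^{j-i}\psi_1\big).
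\]
The interior $H^2$ estimate, \eqref{eq:slow} and induction on $j$ yield $\|\nabla\pa_\theta^j\psi_1\|_{H^1}\lesssim K^j$ on every smaller cylinder. There $\|\pa_\theta^j(J^{-1}\pa_\theta\psi_1)\|_{H^2}\lesssim K^{j+1}$, uniformly in $t$. By \eqref{eq:gap} the contribution of $\psi_1$ is $O(\la^{-\infty})$.
\end{proof}

\begin{Lem}\label{lem:high}
Assume \eqref{eq:H}. Then, for every scale $M>N$,
\[
 \|\Pi_Mw\|_0\lesssim E_0:=\de\la^{1/10}+\eps^{3/2}.
\]
\end{Lem}

\begin{proof}
Let $N<K<K'$ be scales and $E\ge\de$. By Lemmas~\ref{lem:transport} and~\ref{lem:elliptic} and by \eqref{eq:force}, the bound $\|\Pi_Kw\|_0\lesssim E$ implies
\[
 \|\Pi_{K'}w\|_0\lesssim\la^{-19/20}E+E_0 .
\]
Start from $E=1$ and apply this $2s$ times, along an increasing sequence of scales ending at $M$.
\end{proof}

\begin{Lem}\label{lem:bootstrap}
There is a scale $N$ for which \eqref{eq:H} holds with $\eps=\de^{3/4}$.
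\end{Lem}

\begin{proof}
Assume \eqref{eq:H}, and let $N<M<N'$ be scales. Since $\|\Pi_Mw\|_8\lesssim1$, Lemma~\ref{lem:high} and interpolation give $\|\Pi_Mw\|_1\lesssim E_0^{7/8}$. Computing $Y_N^*dA$ in two ways and using \eqref{eq:interp}, we find
\[
 (1+\de\wt k)J=\mu(y+w)\det(\mathrm{Id}+\nabla W)=\mu+\mu\,\pa_\theta v+\pa_y(\mu w)+O(\eps^{7/4}).
\]
Apply $\Pi_M$ and use \eqref{eq:slow} and \eqref{eq:gap} for $J$. This gives $\|\Pi_Mv\|_0\lesssim E_0^{7/8}$.

By Taylor's formula, $Y=Y_N-dY_N\,W+O(\eps^{15/8})$ in $\R^d$. Moreover, \eqref{eq:slow} and \eqref{eq:gap} show that
\[
 \big\|\Pi_{N'}\big(Y_N-dY_N\,(1-\Pi_M)W\big)\big\|_0=O(\la^{-\infty}).
\]
Hence $\|Y-Q_{N'}Y\|_0\lesssim\|\Pi_{N'}Y\|_0\lesssim E_0^{7/8}$. The two-dimensional interpolation inequality $\|f\|_{L^\infty}\le C\|f\|_{L^2}^{8/9}\|f\|_{W^{8,\infty}}^{1/9}$ and $s\ge8$ now give
\[
 |Y-Q_{N'}Y|_0\lesssim E_0^{7/9}\lesssim\de^{3/4}+\eps^{7/6}.
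\]
Thus in \eqref{eq:H} we may replace $\eps$ by $\max\{\de^{3/4},\eps^{7/6}\}$, at the cost of increasing the scale. Starting from $\eps=\la^{-1}$, we reach $\de^{3/4}$ in a number of steps that depends only on $s$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}
Take $N$ from Lemma~\ref{lem:bootstrap} and scales $N<K<M$. Now $\eps\le\la^{-6}$ and $\eps^{3/2}\le\de\la^{-1}$. Lemmas~\ref{lem:high} and~\ref{lem:elliptic} give
\begin{equation}\label{eq:final}
 D\Pi_Mw=\de\,\Pi_M(\wt kU^y)+\cR,\qquad\|\pa_\theta^{-2}\cR\|_2\lesssim\de\la^{-17/20}.
\end{equation}
Put $b^0=\chi e^{-i\la S}$ and $b(t,\theta,y)=b^0(\theta-F(t,y),y)$, so that $Db=0$. Write $\langle f,b\rangle=\int fb\dd\theta\dd y$. For any $h$,
\[
 \langle\Pi_Mh,b(t)\rangle=2\pi\sum_{|m|>M}\int h_m\,b^0_{-m}\,e^{imF(t,y)}\dd y .
\]
For $|t|\ge\La$ we integrate by parts twice, using \eqref{eq:twist} and $\|\pa_y^jb^0\|_{L^2}\lesssim\la^j$. By the Cauchy--Schwarz inequality the sum is
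\[
 \lesssim t^{-2}\sum_{j=0}^2\la^{2-j}\|\pa_\theta^{-2}\Pi_Mh\|_j\lesssim t^{-2}(\la/M)^2\|\pa_\theta^{-2}\Pi_Mh\|_2 .
\]
Together with the trivial bound for $|t|\le\La$, this proves
\begin{equation}\label{eq:test}
 |\langle\Pi_Mh,b(t)\rangle|\lesssim\frac{\la^{1/10}}{1+t^2}\,\|\pa_\theta^{-2}\Pi_Mh\|_2 .
\end{equation}
In particular $\langle\Pi_Mw(t),b(t)\rangle\to0$ as $t\to\pm\infty$. The time derivative of this quantity is $\langle D\Pi_Mw,b\rangle$. Integrating over $\R$ and using \eqref{eq:final} and \eqref{eq:test}, we obtain
\[
 \int_\R\langle\Pi_M(\wt kU^y),b\rangle\dd t=O(\la^{-3/4}).
\]

It remains to compare this integral with $\cM(\la)$. By \eqref{eq:test} and \eqref{eq:force}, the times $|t|\ge\la$ contribute $O(\la^{-4/5})$. Since $M=o(\la)$, three integrations by parts in $a$ give $|b^0_m|\lesssim\la^{-3}$ for $|m|\le M$. Hence $\|(1-\Pi_M)b\|_0\lesssim\la^{-5/2}$, and we may drop $\Pi_M$ on $[-\la,\la]$ with an error $O(\la^{-3/2})$. Finally, the $y$-component of $(dY)^{-1}u(t,Y)$ is $u\cdot\nabla\om=-\pa_t\om$. So \eqref{eq:interp} gives
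\[
 \big|\wt kU^y+k_\la(Y)\,(\pa_t\om)(t,Y)\big|\lesssim\la\eps+\eps^{7/8}\lesssim\la^{-5}.
\]
The substitution $\theta=a+F(t,y)$ now yields $\cM(\la)=O(\la^{-3/4})$.\qed

\section{A lower bound for the Melnikov integral}\label{sec:lower}

The metric $g$ makes $\Si$ a Riemann surface. We say that $g$ \emph{has an analytic arc} if there is a holomorphic map from a disc centered at $0\in\mathbb C$ into $\Si$ whose restriction to the real diameter has unit speed.

\subsection{Particles do not retrace their paths}

\begin{Lem}\label{lem:retrace}
Let $u$ solve \eqref{eq:Euler} with $|u|_{10},|\om|_{10}<\infty$. Suppose that on a non-empty open subset of $\R\times\Si$ we have $u\ne0$ and $\nabla\om\ne0$, and that there is a real function $\Theta(t,x)$ of class $C^7$ on this set with
\begin{equation}\label{eq:retrace}
 u\cdot\nabla\Theta=0,\qquad \om(\Theta,x)=\om(t,x),\qquad \Theta_t\,u(\Theta,x)=u(t,x).
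\end{equation}
If $\Theta_t<0$, then $g$ has an analytic arc.
\end{Lem}

\begin{proof}
We shrink the open set whenever needed. Use isothermal coordinates, in which $g=\rho\,|dx|^2$, and let $\nabla,\dv,\Delta$ be Euclidean. A local stream function satisfies
\[
 \rho u=(\pa_2\psi,-\pa_1\psi),\qquad -\Delta\psi=\rho\om .
\]
By \eqref{eq:retrace} we have $\Theta=H(t,\psi(t,x))$ for some function $H$ of class $C^7$, and
\[
 (\nabla\psi)(\Theta,x)=\nabla\psi/\Theta_t,\qquad(\Delta\psi)(\Theta,x)=\Delta\psi ,
\]
where functions without arguments are evaluated at $(t,x)$. Take the divergence and the time derivative of the first identity, and eliminate $(\nabla\psi_t)(\Theta,x)$. The result is
\begin{equation}\label{eq:ell}
 \Delta\psi-\dv\Big(\frac{\nabla\psi}{\Theta_t}\Big)+\frac{\nabla\Theta}{\Theta_t}\cdot\pa_t\Big(\frac{\nabla\psi}{\Theta_t}\Big)=0 .
\end{equation}
If $\nabla\Theta$ vanished on an open set, then \eqref{eq:ell} and $\Theta_t<0$ would give $\om=0$ there, contradicting $\nabla\om\neq0$. We may therefore assume $\nabla\Theta\ne0$. We may also assume $\om\ne0$ and $\pa_2\psi\ne0$.

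Insert $\nabla\Theta=H_\psi\nabla\psi$ and $\Theta_t=H_t+H_\psi\psi_t$, and regard $H$ as given. Then \eqref{eq:ell} is a quasilinear second order equation for $\psi(t,x)$ in which neither $x$ nor $\rho$ appears. With $(\eta,\xi)$ dual to $(t,x)$, its principal symbol is
\[
 |\xi|^2-\frac1{\Theta_t}\Big|\xi-\eta\,\frac{\nabla\Theta}{\Theta_t}\Big|^2 .
\]
This is positive definite, so the equation is elliptic in all three variables. Write the streamline $\{\psi(t,\cdot)=p\}$ as a graph $x_2=h(t,x_1,p)$. The function $h$ of $z=(t,x_1,p)$ then solves an elliptic equation
\[
 \mathcal F(t,p,\nabla_zh,\nabla_z^2h)=0,
\]
where $\mathcal F$ is rational in the derivatives of $h$, with coefficients of class $C^5$ in $(t,p)$.

We show that $h$ is analytic in $x_1$ by the parameter trick of \cite{Angenent}; compare \cite{CE} for steady flows. Take a small ball $\mathbb B$ with center $z_0$, and $\vartheta\in C_c^\infty(\mathbb B)$ equal to $1$ near $z_0$. For small $\ga\in\R$ set
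\[
 h_\ga(z)=h(t,x_1+\ga\vartheta(z),p).
\]
Then $\mathcal F_\ga[h_\ga]=0$, where $\mathcal F_\ga$ is obtained from $\mathcal F$ by replacing each $\pa_{z_i}$ by
\[
 \pa_{z_i}-\frac{\ga\,\pa_{z_i}\vartheta}{1+\ga\,\pa_{x_1}\vartheta}\,\pa_{x_1}.
\]
The variables $(t,p)$ are unchanged. Hence $(\ga,f)\mapsto\mathcal F_\ga[h+f]$ is real analytic near $(0,0)$ as a map
\[
 \R\times\{f\in C^{3,1/2}(\overline{\mathbb B}):f|_{\pa\mathbb B}=0\}\to C^{1,1/2}(\overline{\mathbb B}).
\]
Its derivative in $f$ at $(0,0)$ is elliptic and has no term of order zero. It is an isomorphism by the maximum principle and Schauder theory. Since $\ga\mapsto h_\ga$ is continuous in $C^{3,1/2}$, the analytic implicit function theorem shows that it is analytic. Evaluating at $z_0$, we see that all derivatives of $h$ of order at most three are analytic functions of $x_1$ along the line through $z_0$.

So the corresponding streamline is an analytic curve, along which $\pa_2\psi$, $\Delta\psi$ and $\Delta\psi_t$ are analytic. Along this curve, \eqref{eq:vort} reads
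\[
 \frac{\mathrm d}{\mathrm dx_1}\,\om\big(t,x_1,h(t,x_1,p)\big)=\frac{\Delta\psi_t}{\pa_2\psi}.
\]
Thus $\om$, and then $\rho=-\Delta\psi/\om$, are analytic along it as well. Its parametrization by $g$-arc length is therefore analytic, and extends holomorphically to a disc.
\end{proof}

\subsection{Stationary phase}
Fix a countable dense set of functions $\vp\in C^\infty(\Si)$. Fix also a countable set of smooth functions $\zeta\ge0$ with the following property: for every point and every neighborhood of it, some $\zeta$ is supported in the neighborhood and is positive at the point. Let $\cD$ be the set of all such pairs $(\zeta,\vp)$.

\begin{Prop}\label{prop:lower}
Suppose that $g$ has no analytic arc. Consider a sheared annulus of type $(r,\La)$ for $g$ such that $(\pa_t\om)(t,Y)\not\equiv0$ on $\R\times\cC_{r/2}$. Then there are $(\zeta,\vp)\in\cD$, an integer $\La'\ge\La$ and a test pair of type $(r,\La')$ such that
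\[
 |\cM(\la)|\ge\frac{\la^{-1/2}}{\La'}\qquad\text{for all }\la\ge\La' .
\]
\end{Prop}

\begin{proof}
Write $\dot X=\pa_tX$ and $\ka(t,\al)=(\pa_t\om)(t,X(t,\al))$. Choose an open ball $O$ with compact closure in $\R\times\cC_{r/2}$ such that $\ka\ne0$ on $\overline O$.

\smallskip\noindent\emph{Step 1: Large times.}
We have $\ka=-d\om(\dot X)$, and $\pa_aX$ spans the kernel of $d\om$. So $\dot X$ and $\pa_aX$ are linearly independent on $\overline O$. Hence there is $c_0>0$ such that, on $O$, every unit covector $\ell$ with $\ell(\dot X)=0$ satisfies
\begin{equation}\label{eq:c0}
 |\ell(\pa_aX)|\ge2c_0,\qquad|\ell(\pa_yX)|\le\frac1{2c_0}.
\end{equation}
We shall choose the data so that
\begin{equation}\label{eq:data}
 |d\vp|\le2\ \text{ on }\supp\zeta,\qquad |\pa_aS|\ge c_0\ \text{ and }\ |\pa_yS|\le1/c_0\ \text{ on }\supp\chi .
\end{equation}
In the variables $(\theta,y)$, the inner integral in \eqref{eq:Melnikov} is a sum of two oscillatory integrals, with phases
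\[
 \Xi_\pm=\pm\vp(Y(t,\theta,y))-S(\theta-F(t,y),y).
\]
By \eqref{eq:twist} and \eqref{eq:data} there is $T_0$, independent of the choice of the data, such that $|\pa_y\Xi_\pm|\ge c_0|t|/(2\La)$ on the support of the amplitude whenever $|t|\ge T_0$. For $j\le3$, the $j$-th derivatives in $y$ of the phases and of the amplitude are $O(|t|^j)$. Two integrations by parts in $y$ show that the inner integral is $O(\la^{-2})$, uniformly for $|t|\ge T_0$. These times therefore contribute $O(\la^{-1})$ to $\cM(\la)$. We increase $T_0$ so that $|t|<T_0$ on $O$.

\smallskip\noindent\emph{Step 2: Choice of a base point.}
Call $\tau\in[-T_0-1,T_0+1]$ a \emph{return time} of $(t,\al)\in O$ if $X(\tau,\al)=X(t,\al)$. The points having a return time with $\dot X(\tau,\al)=0$ form a closed subset $O_*$ of $O$. For fixed $\al$, the image of the critical set of the $C^1$ curve $X(\cdot,\al)$ has zero one-dimensional Hausdorff measure. Since $\dot X\ne0$ on $O$, the set $O_*$ has empty interior.

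For a compact interval $I'$ with rational endpoints, let $O_{I'}$ be the closed subset of $O$ consisting of the points with a return time in $I'$. By Baire's theorem we can choose $(t_0,\al_0)\in O$ outside $O_*$ and outside the boundaries of all the sets $O_{I'}$. Put $x_0=X(t_0,\al_0)$.

The return times of $(t_0,\al_0)$ are isolated, hence finite in number. Choose $T_1\in(T_0,T_0+1)$ so that $\pm T_1$ are not among them, and let $t_0,t_1,\dots,t_n$ be those in $(-T_1,T_1)$. By our choice, every point close to $(t_0,\al_0)$ has a return time close to $t_j$. Since $\dot X(t_j,\al_0)\ne0$, we can apply the implicit function theorem to one coordinate of $X$. It shows that this return time is unique and is a $C^7$ function $\tau_j(t,\al)$. Thus
\begin{equation}\label{eq:return}
 X(\tau_j(t,\al),\al)=X(t,\al)\qquad\text{near }(t_0,\al_0),
\end{equation}
with $\tau_0(t,\al)=t$.

\smallskip\noindent\emph{Step 3: All passages contribute equally.}
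Fix $j$ and define $\Theta$ near $(t_0,x_0)$ by $\Theta(t,X(t,\al))=\tau_j(t,\al)$. Differentiating \eqref{eq:return} in $\al$ gives
\[
 \pa_\al X(\tau_j,\al)\,\big(\pa_\al X(t,\al)\big)^{-1}=\mathrm{Id}-\dot X(\tau_j,\al)\otimes d_x\Theta .
\]
The left-hand side preserves $dA$, so $d_x\Theta(\dot X(\tau_j,\al))=0$. Differentiating \eqref{eq:return} in $t$ gives
\[
 \dot X(\tau_j,\al)\,\pa_t\tau_j=\dot X(t,\al)\ne0 .
\]
It follows that $u\cdot\nabla\Theta=0$ and $\Theta_t=\pa_t\tau_j\ne0$. Since $\om$ is constant along trajectories, all of \eqref{eq:retrace} holds. Lemma~\ref{lem:retrace} now shows that $\pa_t\tau_j>0$. Differentiating $\om(\Theta,x)=\om(t,x)$ in $t$, we also get
\begin{equation}\label{eq:equal}
 \ka(\tau_j(t,\al),\al)\,\pa_t\tau_j(t,\al)=\ka(t,\al).
\end{equation}

\smallskip\noindent\emph{Step 4: Choice of the data.}
Choose $\vp_*\in C^\infty(\Si)$ with $|d\vp_*(x_0)|=1$ and with
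\[
 \pa_t(\vp_*\circ X)=0,\qquad\pa_t^2(\vp_*\circ X)>0\qquad\text{at }(t_0,\al_0).
\]
Let $I_0\times O_0\subset O$ be a compact neighborhood of $(t_0,\al_0)$, where $I_0$ is an interval centered at $t_0$. Take it so small that the last inequality and Steps 2 and 3 hold on it, and that the sets $\tau_j(I_0\times O_0)$ are disjoint subsets of $(-T_1,T_1)$. By compactness we can shrink $O_0$ and find a neighborhood $V$ of $x_0$, on which $|d\vp_*|<3/2$, with the following property. If $\al\in O_0$, $|\tau|\le T_1$ and $X(\tau,\al)\in V$, then $\tau=\tau_j(t,\al)$ for some $j$ and some $t$ in the middle half of $I_0$.

Choose $(\zeta,\vp)\in\cD$ with $\supp\zeta\subset V$, $\zeta(x_0)>0$, and $\vp$ sufficiently close to $\vp_*$. For $\al$ near $\al_0$, the function $t\mapsto\vp(X(t,\al))$ has exactly one critical point $t(\al)$ in $I_0$. It is a nondegenerate minimum, and we have $\zeta>0$ and $\frac12<|d\vp|<2$ at $X(t(\al),\al)$. Put
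\[
 S(\al)=\vp\big(X(t(\al),\al)\big)
\]
near $\al_0$, and extend $S$ to a $C^4$ function on $\overline{\cC_r}$. Let $\chi\ge0$, $\chi\not\equiv0$, be smooth and supported close to $\al_0$. Since $dS=d\vp\circ\pa_\al X$ there, \eqref{eq:data} follows from \eqref{eq:c0}.

By \eqref{eq:equal} and the method of stationary phase, uniformly for $\al\in\supp\chi$,
\begin{align*}
 \int_{-T_1}^{T_1}k_\la(X)\,\ka\dd t&=(n+1)\int_{I_0}\zeta(X)\cos\big(\la\vp(X)\big)\,\ka\dd t\\
 &=\la^{-1/2}a_0(\al)\cos\Big(\la S(\al)+\frac\pi4\Big)+o(\la^{-1/2}).
\end{align*}
Here $a_0$ is continuous and nowhere zero, with the constant sign that $\ka$ has on $O$. Multiply by $\chi e^{-i\la S}$ and integrate in $\al$. The term containing $e^{-2i\la S}$ is negligible by the Riemann--Lebesgue lemma, because $\pa_aS\ne0$. Together with Step~1 this gives
\[
 \lim_{\la\to\infty}\la^{1/2}\cM(\la)=\tfrac12e^{i\pi/4}\int a_0\chi\dd\al\ne0 .
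\]
The proposition follows for all sufficiently large $\La'$.
\end{proof}

\section{Proof of the theorems}\label{sec:proof}

\subsection{The generic set}
Let $r>0$ be rational, $\La\in\mathbb N$ and $(\zeta,\vp)\in\cD$. We define two kinds of exceptional sets of metrics.
\begin{itemize}
\item $\cE(r,\La,\zeta,\vp)$ consists of the metrics that admit a sheared annulus and a test pair, both of type $(r,\La)$, with $|\cM(\la)|\ge\la^{-1/2}/\La$ for all $\la\ge\La$.
\item $\cN(\La,\vp)$ consists of the metrics that admit a holomorphic map $f:\{|z|<1/\La\}\to\Si$ with $|df|\le\La$, whose restriction $\ga$ to the real diameter has unit speed and satisfies $|(\vp\circ\ga)'|\ge1/\La$.
\end{itemize}
Let $\cG$ be the complement of the union of these countably many sets.

\begin{Prop}\label{prop:generic}
The set $\cG$ is generic. If $g\in\cG$, then every sheared annulus of type $(r,\La)$ for $g$, with $r$ rational, satisfies $(\pa_t\om)(t,Y)=0$ on $\R\times\cC_{r/2}$.
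\end{Prop}

\begin{proof}
A metric with an analytic arc belongs to some $\cN(\La,\vp)$. So the second assertion follows from Proposition~\ref{prop:lower}. For the first, let $\mathcal X$ be the space of all metrics or a conformal class. We show that each exceptional set meets $\mathcal X$ in a nowhere dense subset.

Suppose that a set of metrics is dense in an open subset of $\mathcal X$ containing $g_0$, and let $k_\la$ be any ripple. We have $\la^{-s}k_\la\to0$ in $C^{s-1}$. Hence, for a sufficiently large $s\ge8$, the metrics $(1+\la^{-s}k_\la)g_0$ lie in this open subset for all large $\la\in\mathbb N$. Approximating each of them closely enough, we find metrics $g_\la$ in the given set that have the form \eqref{eq:rippled}, with $g'_\la\to g_0$ in $C^\infty$.

For $\cE(r,\La,\zeta,\vp)$ take $k_\la=\zeta\cos(\la\vp)$. Proposition~\ref{prop:upper} gives $\la^{-1/2}=O(\la^{-3/4})$, a contradiction.

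For $\cN(\La,\vp)$ take $k_\la=\cos(\la\vp)$. The corresponding maps $f_\la$ are holomorphic for $g'_\la$ and have bounded gradient. By interior elliptic estimates, their derivatives of each order are bounded on $\{|z|\le1/(2\La)\}$, uniformly in $\la$. On the real diameter of this disc,
\[
 1+\la^{-s}\cos(\la\,\vp\circ\ga_\la)=|\ga_\la'|_{g'_\la}^{-2}.
\]
The derivative of order $s+1$ of the right-hand side is bounded. That of the left-hand side has maximum modulus at least $\la\La^{-s-1}-O(1)$. This is again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
By Section~\ref{sec:prelim}, there are maps $Y,\Om,\mu$ satisfying \eqref{eq:chart}, \eqref{eq:bounds} and \eqref{eq:twist} on $I$, with $r$ rational. The normal velocity of a contour is $-\pa_t\om/|\nabla\om|$, and $|\nabla\om|$ is bounded below on the image of $Y$.

(i) If the assertion fails, there are $t_j\to\infty$ and $\theta_j\to\theta_*$ such that $|\pa_t\om|$ is bounded below at the points $(t_j,Y(t_j,\theta_j,0))$. Translate $u$, $Y$ and $\Om$ in time by $t_j$. By \eqref{eq:bounds} and the Arzel\`a--Ascoli theorem, a subsequence converges in $C^7_{\rm loc}$ to a sheared annulus of type $(r,\La)$. In the limit $(\pa_t\om)(0,Y(0,\theta_*,0))\ne0$, contrary to Proposition~\ref{prop:generic}.

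(ii) By Proposition~\ref{prop:generic}, the contours with $|y|<r/2$ do not move, and $\pa_t\om=0$ on the annulus that they fill. There $\pa_tu$ has no divergence and no curl, and it is tangent to the contours. By Kelvin's theorem it has no circulation around $\Ga$. On the closed annulus $|y|\le r/4$ it is therefore the gradient of a harmonic function with zero Neumann data. Hence $\pa_tu=0$ there.\qed

\subsection{Proof of Theorem~\ref{thm:periodic}}
Suppose first that $\pa_t\om\equiv0$, so that $\pa_tu$ is a harmonic vector field on $\Si$. If $\om$ is constant, then $\om=0$, and $\pa_tu=-\nabla(P+|u|^2/2)$ must vanish. Otherwise Sard's theorem provides a contour. The argument just given shows that $\pa_tu=0$ near it, hence everywhere by unique continuation. Since $u$ is not steady, we conclude that $\pa_t\om\ne0$ at some point. There $\nabla\om\ne0$, and Sard's theorem yields a moving contour.

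Now let $\Ga$ be any moving contour, and apply Lemma~\ref{lem:chart}. The curves $\Ga_{jT}$ are components of one level set of $\om(0)$. Their collars $Y(jT,\cC_r)$ all have the same area, and the collars of distinct components are disjoint. Hence $\Ga_{jT}=\Ga$ for some $j\ge1$. The map $\Phi_{jT}$ preserves $\om(0)$ and $Z_0$, so
\[
 \Phi_{jT}(Y(0,\theta,y))=Y(0,\theta+\be(y),y)
\]
for some function $\be$. If $\be'(y)\ne0$, then $\Ga^y$ is sheared, and it does not move by Theorem~\ref{thm:main}\,(ii). But all contours near $\Ga$ move. Thus $\be$ is constant near $y=0$.\qed

\subsection{Proof of Theorem~\ref{thm:vortex}}
The vorticity of $\wt u^0$ is $\om^0(\varrho)=2f+\varrho f'$, where $\varrho=|z|$. On an interval where $(\om^0)'\ne0$, the function $f'$ cannot vanish identically. After shrinking $\cA$ we may therefore assume that $(\om^0)'\ne0$ and $f'\ne0$ on $\cA$. We use the moving coordinates $z$ and measure time in units of $\si^2$. By (V1) and (V2), particles move in these coordinates with a velocity field that tends to $\wt u^0$ in $C^1(\cA)$, and $\si^2\om^\si\to\om^0$ in $C^0(\cA)$. Both limits are uniform in time.

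Fix a small $\si$ and suppose that $u^\si$ is uniformly regular. Constants may now depend on $\si$. Choose a regular value $c$ of $\om^\si(0)$ such that $\si^2c$ is close to $\om^0((\varrho_1+\varrho_2)/2)$. The level set $\{\om^\si=c\}$ never meets $\pa\cA$, and it separates the two boundary circles. Hence there is a contour $\Ga$ such that $\Ga_t$ stays in $\cA$ and encloses the origin for all $t\ge0$. Take $Y$ from Lemma~\ref{lem:chart}. We show that $\Ga$ is sheared, by an argument of the type used for Birkhoff's theorem on invariant curves of twist maps.

Follow one particle on $\Ga$. Let $(\xi_1,\xi_2)$ be the radial and angular components, in the orthonormal polar frame, of a vector transported by the flow. They satisfy
\[
 \dot\xi=L\xi,\qquad L=\begin{pmatrix}0&0\\ \varrho f'(\varrho)&0\end{pmatrix}+o(1)\quad\text{as }\si\to0 .
\]
So $L$ is bounded, and $L_{21}$ has a fixed sign and is bounded away from zero. We apply this to the transported vectors
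\[
 \xi=\pa_aX=\pa_\theta Y,\qquad\eta=\pa_yX=\pa_yY+\pa_yF\,\pa_\theta Y .
\]
By \eqref{eq:chart} and \eqref{eq:bounds}, $|\xi|$ and $|\eta_1\xi_2-\eta_2\xi_1|$ are bounded above and below.

We claim that $\xi_2$ has only finitely many zeros. Let $z_t(\theta)$ be the point $Y(t,\theta,0)$ in the coordinates $z$. Consider a path from the origin to $z_t(\theta)$ that runs inside the curve $z_t$ and arrives along the normal. Let $\be(t,\theta)$ be the increment of $\arg(z-z_t(\theta))$ along it. This number is independent of the path, because the inside of the curve is simply connected. It is a continuous determination of the angle between the normal and the radial direction. It vanishes at a point of the curve farthest from the origin, since the inside then lies in a half-plane bounded by the tangent. As $\pa_\theta\be$ is uniformly bounded, so is $\be$. Thus the continuous angle of $\xi$ in the polar frame stays bounded. At every zero of $\xi_2$, this angle crosses $\pi\mathbb Z$ with derivative $L_{21}$, so always in the same direction. The claim follows.

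Where $|\xi_2|$ is small, $|\dot\xi_2|$ is bounded below, and so $\xi_2$ has a zero at a nearby time. Hence $|\xi_2|$ is bounded below for large $t$. For such $t$,
\[
 \frac{\eta_2}{\xi_2}=\pa_yF(t,0)+O(1),\qquad \frac{\mathrm d}{\mathrm dt}\,\frac{\eta_2}{\xi_2}=L_{21}\,\frac{\eta_1\xi_2-\eta_2\xi_1}{\xi_2^2}.
\]
The last expression has a fixed sign and is bounded away from zero. This proves \eqref{eq:sheared2}, so $\Ga$ is sheared.

We return to the original time variable. By Theorem~\ref{thm:main}\,(i), the Hausdorff distance between $\Ga_t$ and $\Ga_{t+\tau}$ tends to zero as $t\to\infty$, uniformly for $0\le\tau\le1$. Since $\Ga_t$ lies within distance $\varrho_2\si$ of $q^\si(t)$, we obtain
\[
 \limsup_{t\to\infty}\ \diam q^\si([t,t+1])\le2\varrho_2\si .
\]
For small $\si$ this contradicts (V2).\qed

\end{document}
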